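\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\begin{document}

\title[A short proof of the limit theorems for the GFF cluster count]{A short proof of the limit theorems for the cluster count of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
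McAuley and Muirhead found the limit law and the variance asymptotics, at every non-critical level, for the number of level-set clusters of the Gaussian free field in a large box of $\Z^d$, $d\ge3$. We give a short proof of these results.

Sorting the clusters by their bounding boxes writes the count exactly as a series of local additive functionals, whose size decays faster than any power of their range. The estimates needed for a local functional lose only a power of the range, and follow from linear algebra in the Gaussian Hilbert space. Summing them shows that the centred count is a combination of at most three Wick powers of the field, plus an asymptotically Gaussian remainder.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be the \emph{Gaussian free field} (GFF) on $\Z^d$, $d\ge3$. Thus $f$ is centred and Gaussian with $\E[f(x)f(y)]=G(x-y)$, where $G(x)$ is the expected number of visits to $x$ by a simple random walk started at the origin. The correlations are not summable: by \cite[Theorem 4.3.1]{LL10} there is $c_d>0$ such that
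\begin{equation}\label{e:green}
G(x)=c_d|x|^{2-d}+O(|x|^{-d}),\qquad |x|\to\infty .
\end{equation}

A \emph{cluster} at level $\ell\in\R$ is a nearest-neighbour connected component of either $\{f>\ell\}$ or $\{f<\ell\}$. The set $\{f>\ell\}$ percolates below a critical level $\ell_c\in(0,\infty)$ and does not percolate above it \cite{BLM87,RS13,DPR18}. We call $\ell$ \emph{non-critical} if $\ell\ne\pm\ell_c$. At such levels large finite clusters are very rare \cite{DGRS23}.

For an integer $R\ge2$ let $\Lambda_R=[-R,R]^d\cap\Z^d$. The \emph{cluster count} $N_R(\ell)$ is the number of clusters contained in $\Lambda_{R-1}$, or equivalently the number that meet $\Lambda_R$ and avoid its inner boundary. Its fluctuations are governed by the \emph{cluster density}
\[
\mu(\ell)=\lim_{R\to\infty}\E[N_R(\ell)]/|\Lambda_R| .
\]
This limit exists and is smooth at non-critical levels (Proposition \ref{p:mu}). We write $\mathcal C^{(m)}$ for the set of non-critical levels at which $\mu^{(m)}$ is the first of $\mu',\mu'',\dots$ to be non-zero.

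\subsection{Limit laws for the cluster count}
Our purpose is to give a short proof of the following result of McAuley and Muirhead. Let $Z$ be a standard Gaussian variable, let $Z'$ have the order-$2$ Hermite distribution defined in \eqref{e:hermite}, and write $\Rightarrow$ for convergence in law.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{MM25}}]\label{t:law}
Let $d\ge3$ and let $\ell$ be non-critical. As $R\to\infty$,
\[
\frac{N_R(\ell)-\E[N_R(\ell)]}{\sqrt{\Var[N_R(\ell)]}}\ \Longrightarrow\
\begin{cases}
\mathrm{sgn}(\mu''(\ell))\,Z' & \text{if $d=3$ and $\ell\in\mathcal C^{(2)}$},\\
Z & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The sign is not displayed in \cite{MM25}, where it should be read as part of the normalising constant of $Z'$. It matters because $Z'$ is not symmetric (Remark \ref{r:skew}).

\subsection{Size of the fluctuations}
Put $m_*=\lfloor d/(d-2)\rfloor$, which equals $3$ for $d=3$, $2$ for $d=4$, and $1$ for $d\ge5$. For $1\le m\le m_*$ define
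\[
v_m(R)=\begin{cases}R^{2d-m(d-2)}&\text{if }m(d-2)<d,\\ R^d\log R&\text{if }m(d-2)=d,\end{cases}
\qquad
\beta_{d,m}=\lim_{R\to\infty}\frac1{v_m(R)}\sum_{x,y\in\Lambda_R}G(x-y)^m .
\]
The limits exist and are positive (Lemma \ref{l:beta}). Explicitly, $v_1=R^{d+2}$ in every dimension, $v_2=R^4\log R$ for $d=4$, and $v_2=R^4$ and $v_3=R^3\log R$ for $d=3$.

\begin{theorem}[{\cite[Theorem 1.4]{MM25}}]\label{t:var}
Let $d\ge3$ and let $\ell$ be non-critical. If $\ell\in\mathcal C^{(m)}$ for some $m\le m_*$, then
\[
\Var[N_R(\ell)]\sim\frac{\beta_{d,m}\,(\mu^{(m)}(\ell))^2}{m!}\,v_m(R).
\]
Otherwise $\Var[N_R(\ell)]\sim\sigma^2R^d$ for some $\sigma=\sigma_{d,\ell}>0$.
\end{theorem}

We deduce both theorems from one expansion in the sums of Wick powers
\[
W_{m,R}=\sum_{x\in\Lambda_R}\wick{f(x)^m}.
\]

\begin{theorem}[Reduction to Wick powers]\label{t:red}
Let $d\ge3$, let $\ell$ be non-critical, and define $F_R$ by
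\begin{equation}\label{e:red}
N_R(\ell)-\E[N_R(\ell)]=\sum_{m=1}^{m_*}\frac{(-1)^m\mu^{(m)}(\ell)}{m!}\,W_{m,R}+R^{d/2}F_R .
\end{equation}
There is $\sigma\in[0,\infty)$ such that $\Var[F_R]\to\sigma^2$ and $F_R\Rightarrow\sigma Z$.
\end{theorem}

\subsection{Related work}
For Bernoulli percolation, central limit theorems for the number of clusters are classical \cite{CG84,Pen01}. Non-local functionals of weakly correlated smooth Gaussian fields have been treated by martingales \cite{BMM24}, and more recently by quasi-association \cite{McA26} and Stein's method \cite{CLSX26}. The central limit theorems in these works need at least integrable correlations, which excludes the GFF.

For sums of a function of the single value $f(x)$, strong correlations are covered by the theorems of Taqqu, Dobrushin--Major and Breuer--Major \cite{Taq75,DM79,BM83}. See \cite{Arc94} for functions of a fixed number of coordinates, and \cite{CR25} for applications to the GFF. Theorem \ref{t:red} is a form of the reduction principle of \cite{Taq75,DM79}. The only earlier proof of Theorems \ref{t:law} and \ref{t:var} that we know of is the original one.

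\subsection{Strategy of the proof}

\subsubsection{The original argument}
In \cite{MM25} the whole functional $N_R(\ell)$ is expanded in Wiener chaos. The coefficients are identified as multi-point pivotal intensities, and are then shown to be almost local. This calls for arm estimates for the field pinned at several points, an iterated interpolation formula for the tail of the expansion, bounds on conditioned multivariate Hermite polynomials, and extensions of the theorems of \cite{DM79,BM83} to kernels of unbounded range.

\subsubsection{The present argument}
We localise first and expand afterwards, and none of these tools is then needed. There are three steps.

\emph{An exact local decomposition.} Let $X_k$ count the clusters whose bounding box is $\prod_i[0,k_i]$. Then $N_R(\ell)$ is a sum of translates of the $X_k$. Each $X_k$ depends on finitely many sites, and its $L^2$ norm under the unconditioned law decays faster than any power of $|k|$. We can therefore afford any estimate for local observables that is linear in the $L^2$ norm and polynomial in the range.

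\emph{High chaoses.} The translation $x$ acts on the $m$-th chaos as an $m$-th tensor power. One operator norm bound in the first chaos therefore controls all chaoses of order $m>m_*$ together, with no information about their coefficients.

\emph{Low chaoses.} We use the height $f(0)$ and the increments $f(u)-f(0)$ as coordinates. A non-linear Wick monomial containing an increment has summable correlations, so only the pure powers of $f(0)$ must be set aside. A constant shift of the field moves only the height, so the coefficients of these powers are the Taylor coefficients of the mean.

\subsubsection{Sources of the ideas}
The overall picture is that of \cite{MM25}: the use of chaos expansion together with \cite{DGRS23} and the i.i.d.\ component of the GFF, truncation by cluster diameter, the role of the derivatives of $\mu$, and the boundary term in the first chaos. The bound on high chaoses is Gebelein's inequality \cite{Geb41}, in a vector form close to \cite[Lemma 1]{Arc94}. Panagiotis and Severo \cite{PS22} applied the Cameron--Martin formula term by term to a sum over finite clusters to prove that $\mu$ is analytic. That differencing can restore Gaussian limits is familiar from quadratic forms \cite{FT87} and from the squared gradient of the GFF \cite{CHRR23}. Contractions are bounded by operator norms as in the second order Poincar\'e inequalities \cite{Cha09,NPR09}, and our variance lower bound is a standard finite-energy argument.

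\subsection{Discussion and extensions}
Apart from \eqref{e:green} and textbook facts on Gaussian Hilbert spaces, we quote three results: the decay of finite clusters (Theorem \ref{t:dgrs}), the fourth moment theorem (Theorem \ref{t:fmt}), and the Dobrushin--Major theorem for $\sum_x\wick{f(x)^2}$ (Theorem \ref{t:dm}). The first two are also inputs to \cite{MM25}, and the third is the classical result generalised there. No statement from \cite{MM25} is used.

The law of $f$ enters only through \eqref{e:green}, the presence of an i.i.d.\ component, and super-polynomial decay of the diameter of finite clusters, locally uniformly in the level. So the proof also gives Theorems \ref{t:law} and \ref{t:var} for the wider class of fields and levels in \cite[Section 1.5.3]{MM25}. The variance bounds at $\ell_c$ in \cite[Theorem 1.6]{MM25} are a separate result, which we do not revisit except for the volume-order lower bound.

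\subsection{Outline of the paper}
Section \ref{s:local} contains the estimates for local observables, and Section \ref{s:loc} the decomposition of the cluster count. Section \ref{s:mu} computes the derivatives of $\mu$, and Section \ref{s:lower} bounds the variance from below. The theorems are proved in Section \ref{s:main}. Appendix \ref{a:lim} collects the limit theorems for Wick polynomials.

Throughout, $C$ denotes a constant that depends only on $d$ and may change from one use to the next, $\|\cdot\|$ is the $L^2$ or Hilbert space norm, and $K_s(x)=(1+|x|)^{-s}$.

\section{Chaos expansion for local observables}\label{s:local}

In this section we bound sums of translates of a local observable, keeping track of the dependence on its range. For an integer $r\ge1$, call $X=X(f)\in L^2$ \emph{$r$-local} if it is a function of $f|_{\Lambda_r}$. Write
\[
\tau_xX=X(f(x+\cdot)),\qquad S_A[X]=\sum_{x\in A}\tau_xX,\qquad a_m(X)=\frac1{m!}\frac{d^m}{dt^m}\Big|_{t=0}\E[X(f+t)] .
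\]
The derivatives exist by Lemma \ref{l:coef} below. Let $Q_m$ be the projection onto the $m$-th chaos, with $Q_{\ge n}=\sum_{m\ge n}Q_m$ and $Q_{\le n}=\sum_{m\le n}Q_m$. The \emph{short-range part} of $X$ is
\begin{equation}\label{e:circ}
X^\circ=Q_{\ge2}X-\sum_{m=2}^{m_*}a_m(X)\wick{f(0)^m},
\end{equation}
which depends linearly on $X$.

\begin{proposition}\label{p:key}
If $X$ is $r$-local and $A\subset\Z^d$ is finite, then $\|S_A[X^\circ]\|\le Cr^C\|X\|\,|A|^{1/2}$.
\end{proposition}

\subsection{Preliminaries: Wiener chaos and the i.i.d.\ component}
We use the following facts from \cite[Chapters 2--4]{Jan97}. Let $H$ be the closed linear span of the variables $f(x)$, and $H_r$ the span of those with $x\in\Lambda_r$. The Wick product defines a bounded linear map $I_m:H^{\otimes m}\to L^2$ with $I_m(h_1\otimes\dots\otimes h_m)=\wick{h_1\cdots h_m}$, and $I_m(h)$ depends only on the symmetrisation of $h$. Products of different degrees are orthogonal, and
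\begin{equation}\label{e:wick}
\E\big[\wick{h_1\cdots h_m}\wick{h'_1\cdots h'_m}\big]=\sum_{\pi}\prod_{i=1}^m\E[h_ih'_{\pi(i)}],
\end{equation}
where $\pi$ runs over permutations. Equivalently, $\E[I_m(h)I_m(h')]=m!\langle h,h'\rangle$ for symmetric tensors $h,h'$. Every square-integrable function $X$ of $f$ is an orthogonal sum $\sum_{m\ge0}Q_mX$, where $Q_mX=I_m(h_m)$ for a unique symmetric \emph{kernel} $h_m$. If $X$ is $r$-local then $h_m\in H_r^{\otimes m}$, since the expansion can be carried out in $H_r$. The shifts are unitary and $\tau_xI_m(h)=I_m(\tau_x^{\otimes m}h)$, so they commute with each $Q_m$.

With respect to normalised Lebesgue measure on the torus, the GFF has spectral density $(1-d^{-1}\sum_i\cos\lambda_i)^{-1}\ge1/2$. We may therefore realise it as
\begin{equation}\label{e:iid}
f=\hat f+\xi/\sqrt2,
\end{equation}
where the $\xi(x)$ are i.i.d.\ standard Gaussians and $\hat f$ is an independent centred stationary Gaussian field. By \eqref{e:iid} and the Cauchy--Schwarz inequality,
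\begin{equation}\label{e:l1}
\sum_{u\in\Lambda_r}|c(u)|\le(2|\Lambda_r|)^{1/2}\,\Big\|\sum_{u\in\Lambda_r}c(u)f(u)\Big\|\qquad\text{for all }c:\Lambda_r\to\R .
\end{equation}

\subsection{Expansion in the height and the increments}
Set $g_0=f(0)$ and $g_u=f(u)-f(0)$ for $u\ne0$, so that $(g_u)_{u\in\Lambda_r}$ is a basis of $H_r$. For $\bu=(u_1,\dots,u_m)$ we call $g_\bu=\wick{g_{u_1}\cdots g_{u_m}}$ a \emph{monomial} of degree $m$.

\begin{lemma}[Coefficients]\label{l:coef}
If $X$ is $r$-local, then $t\mapsto\E[X(f+t)]$ is entire, and for every $m\ge1$ we can write
\[
Q_mX=\sum_{\bu\in(\Lambda_r)^m}b(\bu)\,g_\bu\qquad\text{with}\quad|b(\bu)|\le(2|\Lambda_r|)^{m/2}\|X\|,\quad b(0,\dots,0)=a_m(X).
\]
\end{lemma}

\begin{proof}
Let $(\eta_u)$ be the basis of $H_r$ dual to $(g_u)$. If $h=\sum_{v\in\Lambda_r}c(v)f(v)$, then $\E[\eta_0h]=\sum_vc(v)$, and $\E[\eta_uh]=c(u)$ for $u\ne0$. So \eqref{e:l1} gives $\|\eta_u\|\le(2|\Lambda_r|)^{1/2}$ for all $u$. Let $b(\bu)=\langle h_m,\eta_{u_1}\otimes\dots\otimes\eta_{u_m}\rangle$ be the coordinates of the kernel of $Q_mX$. The expansion follows, and so does the bound, since $\|h_m\|\le\|X\|$.

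We have $\E[\eta_0f(v)]=1$ for all $v\in\Lambda_r$. By the Cameron--Martin formula, the law of $(f+t)|_{\Lambda_r}$ has density
\[
e^{t\eta_0-t^2\|\eta_0\|^2/2}=\sum_{m\ge0}\frac{t^m}{m!}I_m(\eta_0^{\otimes m})
\]
with respect to that of $f|_{\Lambda_r}$. The series converges in $L^2$ for every $t$. Hence $\E[X(f+t)]=\sum_mt^m\langle h_m,\eta_0^{\otimes m}\rangle$, which proves the remaining claims.
\end{proof}

\subsection{Decay of correlations}
Define the \emph{weight} of the monomial $g_\bu$ to be $w(\bu)=\sum_iw(u_i)$, where $w(0)=d-2$ and $w(u)=d$ for $u\ne0$. Since $2d-2>d$ and $(m_*+1)(d-2)>d$,
\begin{equation}\label{e:count}
\text{the only monomials of degree $m\ge2$ and weight $\le d$ are $\wick{f(0)^m}$, $m\le m_*$.}
\end{equation}

\begin{lemma}[Monomials]\label{l:mono}
For $\bu,\bv\in(\Lambda_r)^m$ and $x\in\Z^d$,
\[
|\E[g_\bu\,\tau_xg_\bv]|\le m!\,(Cr^d)^m\,K_{(w(\bu)+w(\bv))/2}(x).
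\]
\end{lemma}

\begin{proof}
By \eqref{e:wick} we may take $m=1$. If $|x|\le4\sqrt d\,r$, the trivial bound $4G(0)$ suffices. Otherwise let $j\in\{0,1,2\}$ count how many of $u,v$ are non-zero, so that $(w(u)+w(v))/2=d-2+j$. Then $\E[g_u\tau_xg_v]$ is a difference of $G$ of order $j$. It is $G(x)$ if $j=0$, it is $G(x+v)-G(x)$ or $G(x-u)-G(x)$ if $j=1$, and for $j=2$ it is
\[
G(x+v-u)-G(x+v)-G(x-u)+G(x).
\]
All the arguments lie in the ball of radius $|x|/2$ about $x$. By \eqref{e:green}, replacing $G$ with $c_d|\cdot|^{2-d}$ costs at most $C|x|^{-d}$. The mean value theorem bounds the resulting difference by $Cr^j|x|^{2-d-j}$.
\end{proof}

\begin{lemma}[Gebelein's inequality]\label{l:geb}
If $X$ is $r$-local, $n\ge1$ and $Y=Q_{\ge n}X$, then
\[
|\E[Y\tau_xY]|\le(Cr^{4d})^n\,\|X\|^2\,K_{n(d-2)}(x).
\]
\end{lemma}

\begin{proof}
Define $T:H_r\to H_r$ by $\langle h,Th'\rangle=\E[h\,\tau_xh']$. Its operator norm $\theta$ is at most $1$. Expanding $h$ and $h'$ in the basis $(g_u)$, and using Lemmas \ref{l:coef} and \ref{l:mono} with $m=1$, we also get $\theta\le Cr^{4d}K_{d-2}(x)$. The operator $T^{\otimes m}$ has norm $\theta^m$, so
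\[
|\E[Y\tau_xY]|=\Big|\sum_{m\ge n}m!\,\langle h_m,T^{\otimes m}h_m\rangle\Big|\le\sum_{m\ge n}\theta^m\|Q_mX\|^2\le\theta^n\|X\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
By Lemma \ref{l:coef} and \eqref{e:count}, $X^\circ$ is the sum of $Q_{\ge m_*+1}X$ and at most $Cr^C$ terms $b(\bu)g_\bu$ of degree at most $3$, with $w(\bu)\ge d+1$ and $|b(\bu)|\le Cr^C\|X\|$. Also $(m_*+1)(d-2)\ge d+1$. By Lemmas \ref{l:mono} and \ref{l:geb}, each summand $Y$ therefore satisfies $|\E[Y\tau_xY]|\le Cr^C\|X\|^2K_{d+1}(x)$, whence
\[
\|S_A[Y]\|^2\le|A|\sum_{x\in\Z^d}|\E[Y\tau_xY]|\le Cr^C\|X\|^2|A| .
\]
The triangle inequality finishes the proof.
\end{proof}

\section{Localising the cluster count}\label{s:loc}

In this section we write the cluster count in terms of local observables and isolate the effect of the boundary. For $k\in\N_0^d$ put
\[
B_k=\Z^d\cap\prod_{i=1}^d[0,k_i],\qquad\Lambda_{R,k}=\Z^d\cap\prod_{i=1}^d[-R+1,R-1-k_i],\qquad r_k=|k|_\infty+1 .
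\]
Thus $x\in\Lambda_{R,k}$ if and only if $x+B_k\subseteq\Lambda_{R-1}$, and $\Lambda_{R,k}$ is empty for large $k$. The \emph{bounding box} of a finite set is the smallest product of integer intervals containing it. Let $X_k=X_k(\ell)$ be the number of clusters at level $\ell$ with bounding box $B_k$.

\begin{proposition}\label{p:dec}
Each $X_k$ is $r_k$-local, and
\begin{equation}\label{e:dec}
N_R(\ell)=\sum_kS_{\Lambda_{R,k}}[X_k].
\end{equation}
For every compact set $J$ of non-critical levels and every $q>0$,
\begin{equation}\label{e:sum}
\sum_kr_k^q\,\sup_{\ell\in J}\|X_k(\ell)\|<\infty .
\end{equation}
\end{proposition}

At the scale $R^{d/2}$, only the first chaos detects the difference between $\Lambda_{R,k}$ and $\Lambda_R$.

\begin{proposition}\label{p:bdry}
Let $\ell$ be non-critical. As $R\to\infty$:
\begin{enumerate}
\item $\sum_k\|S_{\Lambda_R\setminus\Lambda_{R,k}}[Q_{\ge2}X_k]\|=o(R^{d/2})$;
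\item the variance of $L_R=R^{-d/2}\big(Q_1N_R(\ell)-\sum_ka_1(X_k)W_{1,R}\big)\in H$ has a finite limit.
\end{enumerate}
\end{proposition}

\subsection{Decomposition by bounding boxes}
The following is our only input from percolation theory.

\begin{theorem}[{\cite[Corollary 1.2]{DGRS23}}]\label{t:dgrs}
For every $d\ge3$ and $\eps>0$ there are $c,\rho>0$ such that, whenever $|\ell-\ell_c|\ge\eps$ and $x,y\in\Z^d$,
\[
\P\big[\text{$x$ and $y$ lie in the same finite component of $\{f\ge\ell\}$}\big]\le e^{-c|x-y|^\rho}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{p:dec}]
Whether a subset of $B_k$ is a cluster is decided by the values of $f$ on that subset and its neighbours, all of which lie in $\Lambda_{r_k}$. A finite cluster has bounding box $x+B_k$ for exactly one pair $(x,k)$, and it lies in $\Lambda_{R-1}$ if and only if this box does. This gives \eqref{e:dec}.

Clusters are disjoint, so $X_k\le|B_k|\le r_k^d$. If $X_k\ne0$, then two points of $B_k$ at distance at least $r_k-1$ lie in the same finite cluster. Almost surely $f$ never equals $\ell$. So we may apply Theorem \ref{t:dgrs} to $f$ at level $\ell$ and to $-f$ at level $-\ell$, and a union bound gives
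\[
\|X_k(\ell)\|^2\le2r_k^{4d}\,e^{-c(r_k-1)^\rho}
\]
uniformly over $\ell\in J$. At most $r^d$ indices $k$ have $r_k=r$, and \eqref{e:sum} follows.
\end{proof}

\subsection{Boundary effects}
For $u\in\Lambda_{r_k}$ let $\chi_R^{k,u}=\id_{\Lambda_{R,k}+u}-\id_{\Lambda_R}$. With $r=r_k$, this function is supported on the shell
\[
A_{R,r}=\{x\in\Z^d:R-2r<|x|_\infty\le R+r\}.
\]
The shell has at most $Cr^dR^{d-1}$ points and is covered by $6dr$ hyperplanes $\{y:y_i=j\}$. Fix $x\in\Z^d$ and $n\ge2$. The sum of $K_s(x-y)$ over the points $y$ of such a hyperplane with $|x-y|\le n$ is at most $Cn$ for $s=d-2$, and at most $C\log n$ for $s=d-1$. Hence
\begin{equation}\label{e:shell}
\sum_{\substack{x,y\in A_{R,r}\\|x-y|\le n}}K_s(x-y)\le Cr^{d+1}R^{d-1}\times\begin{cases}n&\text{if }s=d-2,\\ \log n&\text{if }s=d-1.\end{cases}
\end{equation}
Taking $n=CrR$ removes the restriction on $|x-y|$.

\begin{proof}[Proof of Proposition \ref{p:bdry}]
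\textbf{(1).} We have $\Lambda_R\setminus\Lambda_{R,k}\subseteq A_{R,r_k}$ and $2(d-2)\ge d-1$. So Lemma \ref{l:geb} and \eqref{e:shell} give
\[
\|S_{\Lambda_R\setminus\Lambda_{R,k}}[Q_{\ge2}X_k]\|^2\le Cr_k^C\|X_k\|^2R^{d-1}\log R .
\]
Take square roots and sum over $k$ using \eqref{e:sum}.

\textbf{(2).} Write $Q_1X_k=\sum_{u\in\Lambda_{r_k}}c_k(u)f(u)$. Then $\sum_uc_k(u)=a_1(X_k)$ by Lemma \ref{l:coef}, and $\sum_u|c_k(u)|\le Cr_k^C\|X_k\|$ by \eqref{e:l1}. It follows from \eqref{e:dec} that
\[
L_R=\sum_{k,u}c_k(u)\Delta_R^{k,u},\qquad\text{where}\quad\Delta_R^{k,u}=R^{-d/2}\sum_x\chi_R^{k,u}(x)f(x).
\]
By \eqref{e:shell}, $\|\Delta_R^{k,u}\|\le Cr_k^C$ for all $R$. In view of \eqref{e:sum} and dominated convergence, it is enough to prove for fixed $k,u,k',u'$ the convergence of
\begin{equation}\label{e:energy}
\E\big[\Delta_R^{k,u}\Delta_R^{k',u'}\big]=\iint R^{d-2}G(R(s-t))\,\nu_R^{k,u}(ds)\,\nu_R^{k',u'}(dt),
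\end{equation}
where $\nu_R^{k,u}=R^{1-d}\sum_x\chi_R^{k,u}(x)\delta_{x/R}$.

For large $R$, the box $\Lambda_{R,k}+u$ is obtained from $\Lambda_R$ by moving each face a fixed number of steps. So, apart from $O(R^{d-2})$ sites near the edges, $\chi_R^{k,u}$ is a signed sum of indicators of a fixed collection of translates of the faces of $\Lambda_R$. The measures $\nu_R^{k,u}$ therefore have bounded supports and bounded total variation, and they converge weakly to a linear combination of the surface measures on the faces of $[-1,1]^d$. Their products converge weakly as well.

Fix $\eps>0$ and replace the integrand in \eqref{e:energy} with the continuous function $c_d\max\{|s-t|,\eps\}^{2-d}$. The new integral converges. On $\{|s-t|>\eps\}$ the integrand has changed by $o(1)$ uniformly, by \eqref{e:green}. On $\{|s-t|\le\eps\}$ both integrands are bounded by $CR^{d-2}K_{d-2}(R(s-t))$ once $\eps R\ge2$, so this region contributes $O(\eps)$ by \eqref{e:shell} with $n=\eps R$. Thus for every $\eps$ the sequence \eqref{e:energy} is eventually within $O(\eps)$ of a convergent one, and so it converges.
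\end{proof}

\section{On the derivatives of the cluster density}\label{s:mu}

In this section we add up the coefficients of the pure Wick powers.

\begin{proposition}\label{p:mu}
The limit defining $\mu$ exists at every level. It is smooth on the set of non-critical levels, where for all $m\ge1$
\[
\sum_ka_m(X_k(\ell))=\frac{(-1)^m\mu^{(m)}(\ell)}{m!},
\]
and the series converges absolutely.
\end{proposition}

\begin{proof}
Let $\mu_k(\ell)=\E[X_k(\ell)]\ge0$. The ratios $|\Lambda_{R,k}|/|\Lambda_R|$ are at most $1$ and tend to $1$. Taking expectations in \eqref{e:dec} therefore shows that $\mu=\sum_k\mu_k$.

Raising the level by $t$ has the same effect as subtracting $t$ from the field. By Lemma \ref{l:coef}, $\mu_k$ is smooth and
\[
\mu_k^{(m)}(\ell)=(-1)^mm!\,a_m(X_k(\ell)),\qquad|a_m(X_k(\ell))|\le(2|\Lambda_{r_k}|)^{m/2}\|X_k(\ell)\|.
\]
By \eqref{e:sum}, each series $\sum_k\mu_k^{(m)}$ converges absolutely and uniformly on compact sets of non-critical levels. We may thus differentiate term by term.
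\end{proof}

\section{A general lower bound on the variance}\label{s:lower}

In this section we rule out a degenerate limit, by counting clusters that consist of a single site.

\begin{proposition}\label{p:lower}
For every $\ell\in\R$ there is $c>0$ such that $\Var[N_R(\ell)]\ge cR^d$ for all $R\ge2$.
\end{proposition}

\begin{proof}
In the decomposition \eqref{e:iid}, let $\mathcal F$ be the $\sigma$-algebra generated by $\hat f$ and by $\xi(y)$, $y\notin2\Z^d$. Given $\mathcal F$, the count is a function of the independent Bernoulli variables $\omega_x=\id_{f(x)>\ell}$, $x\in2\Z^d\cap\Lambda_R$, whose parameters $p_x$ lie in $(0,1)$.

For $x\in V=2\Z^d\cap\Lambda_{R-1}$, let $E_x\in\mathcal F$ be the event that $f<\ell$ on the punctured cube $(x+\Lambda_1)\setminus\{x\}$. On $E_x$, switching $\omega_x$ from $0$ to $1$ creates the cluster $\{x\}$ and deletes $x$ from a cluster of $\{f<\ell\}$. The latter remains connected, because the punctured cube is connected and contains every neighbour of $x$. Whether it lies in $\Lambda_{R-1}$ is also unaffected. So the count rises by exactly one, whatever the values of the other $\omega_y$.

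It follows that, given $\mathcal F$, the count is the sum of $\sum_{x\in V}\id_{E_x}\omega_x$ and an independent variable. By stationarity,
\[
\Var[N_R(\ell)]\ge\E\big[\Var[N_R(\ell)\mid\mathcal F]\big]\ge|V|\,\E[\id_{E_0}\,p_0(1-p_0)].
\]
Finally $|V|\ge(R/2)^d$, and $\P[E_0]>0$ by \eqref{e:iid}.
\end{proof}

\section{Proof of the main results}\label{s:main}

We now sum the local estimates. This reduces Theorem \ref{t:red} to a central limit theorem for one fixed polynomial, which is Proposition \ref{p:clt}.

\begin{proof}[Proof of Theorem \ref{t:red}]
Apply $Q_{\ge2}$ to \eqref{e:dec}, and use Proposition \ref{p:bdry}(1) to replace each $\Lambda_{R,k}$ with $\Lambda_R$. By \eqref{e:circ} and the definition of $L_R$,
\[
N_R(\ell)-\E[N_R(\ell)]=\sum_{m=1}^{m_*}\Big(\sum_ka_m(X_k)\Big)W_{m,R}+R^{d/2}L_R+\sum_kS_{\Lambda_R}[X_k^\circ]+o(R^{d/2}),
\]
with the error measured in $L^2$. The last series converges absolutely in $L^2$, by Proposition \ref{p:key} and \eqref{e:sum}. Proposition \ref{p:mu} identifies the coefficients of $W_{m,R}$ with those in \eqref{e:red}, so
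\[
F_R=L_R+R^{-d/2}\sum_kS_{\Lambda_R}[X_k^\circ]+o(1).
\]

For $M\ge1$ let $X_{k,M}=\id_{r_k\le M}\,Q_{\le M}X_k$, which is $r_k$-local, and put
\[
P_M=\sum_kX_{k,M}^\circ,\qquad F_{R,M}=L_R+R^{-d/2}S_{\Lambda_R}[P_M].
\]
Proposition \ref{p:key}, applied to $X_k-X_{k,M}$, gives
\begin{equation}\label{e:approx}
\limsup_{R\to\infty}\|F_R-F_{R,M}\|\le\eps_M:=C\sum_kr_k^C\|X_k-X_{k,M}\|.
\end{equation}
By \eqref{e:sum} and dominated convergence, $\eps_M\to0$ as $M\to\infty$.

By Lemma \ref{l:coef} and \eqref{e:count}, $P_M$ is a finite linear combination of monomials of weight greater than $d$. Propositions \ref{p:bdry}(2) and \ref{p:clt}(1) provide $\sigma_M\ge0$ such that $\|F_{R,M}\|\to\sigma_M$ and $F_{R,M}\Rightarrow\sigma_MZ$ as $R\to\infty$. By \eqref{e:approx}, the upper and lower limits of $\|F_R\|$ are within $\eps_M$ of $\sigma_M$. Hence $\|F_R\|$ has a finite limit $\sigma$, and $\sigma_M\to\sigma$. Finally $|\E[e^{itF_R}]-\E[e^{itF_{R,M}}]|\le|t|\,\|F_R-F_{R,M}\|$. Letting $R\to\infty$ and then $M\to\infty$ shows that $F_R\Rightarrow\sigma Z$.
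\end{proof}

\begin{proof}[Proof of Theorems \ref{t:law} and \ref{t:var}]
There are two cases.

\noindent\textbf{Case (1): $\mu^{(m)}(\ell)=0$ for all $1\le m\le m_*$.} The centred count equals $R^{d/2}F_R$, and $\sigma>0$ by Proposition \ref{p:lower}. Both conclusions follow from Theorem \ref{t:red}.

\noindent\textbf{Case (2): $\ell\in\mathcal C^{(m)}$ with $m\le m_*$.} By Lemma \ref{l:beta}, $\|W_{j,R}\|^2\sim j!\,\beta_{d,j}v_j(R)$ for $j\le m_*$. In the list $v_1(R),\dots,v_{m_*}(R),R^d$, each term is negligible compared with the one before. So \eqref{e:red} gives, in $L^2$,
\[
N_R(\ell)-\E[N_R(\ell)]=\frac{(-1)^m\mu^{(m)}(\ell)}{m!}\,W_{m,R}+o(\|W_{m,R}\|).
\]
This proves the variance asymptotics, and it remains to find the limit of $W_{m,R}/\|W_{m,R}\|$. For $m=1$ this variable is standard Gaussian. For $m(d-2)=d$ it converges to $Z$ by Proposition \ref{p:clt}(2). The only other possibility is $d=3$ and $m=2$, where it converges to $Z'$ by Theorem \ref{t:dm}.
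\end{proof}

\appendix

\section{Limit theorems for sums of Wick polynomials}\label{a:lim}

This appendix concerns fixed polynomials in finitely many values of the field, so no uniformity in the range or the degree is required.

\subsection{Variance of the Wick powers}

\begin{lemma}\label{l:beta}
For $1\le m\le m_*$, the limit $\beta_{d,m}$ exists in $(0,\infty)$, and $\|W_{m,R}\|^2\sim m!\,\beta_{d,m}v_m(R)$.
\end{lemma}

\begin{proof}
By \eqref{e:wick},
\[
\frac{\|W_{m,R}\|^2}{m!}=\sum_{x,y\in\Lambda_R}G(x-y)^m=\sum_{z\in\Lambda_{2R}}G(z)^m\prod_{i=1}^d(2R+1-|z_i|).
\]
If $m(d-2)<d$, divide by $v_m(R)$ and use \eqref{e:green}. The resulting Riemann sums converge to the finite integral $c_d^m\int_{[-2,2]^d}|z|^{-m(d-2)}\prod_i(2-|z_i|)\,dz$. If $m(d-2)=d$, write the product as $(2R+1)^d+O(|z|R^{d-1})$. The error term contributes $O(R^d)$, while $\sum_{z\in\Lambda_{2R}}G(z)^m$ is asymptotic to a positive multiple of $\log R$.
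\end{proof}

\subsection{Central limit}
For $1\le p<m$, a tensor $h\in H^{\otimes m}$ can be viewed as a Hilbert--Schmidt operator $A:H^{\otimes p}\to H^{\otimes(m-p)}$. Its operator norm is
\[
\|h\|_{(p)}=\sup\big\{\langle h,\phi\otimes\psi\rangle:\phi\in H^{\otimes p},\ \psi\in H^{\otimes(m-p)},\ \|\phi\|=\|\psi\|=1\big\}.
\]
For symmetric $h$, the \emph{contraction} $h\otimes_ph$ is the tensor corresponding to $AA^*$, and so
\begin{equation}\label{e:contr}
\|h\otimes_ph\|\le\|h\|_{(p)}\|h\| .
\end{equation}
We use the fourth moment theorem in the following form.

\begin{theorem}[{\cite{NuP05,PT05}; see \cite[Theorem 6.3.1]{NP12}}]\label{t:fmt}
Fix $M\ge1$. For $1\le m\le M$ let $h_{m,R}\in H^{\otimes m}$ be symmetric. Suppose that $m!\|h_{m,R}\|^2\to s_m^2<\infty$ and $\|h_{m,R}\otimes_ph_{m,R}\|\to0$ for all $1\le p<m$, as $R\to\infty$. Then $\sum_mI_m(h_{m,R})\Rightarrow(\sum_ms_m^2)^{1/2}Z$.
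\end{theorem}

The next result is of Breuer--Major type, and its second item goes back to \cite{BM83}. One estimate proves both items.

\begin{proposition}\label{p:clt}
$\,$
\begin{enumerate}
\item Let $P$ be a finite linear combination of monomials of weight greater than $d$, and let $L_R\in H$ have convergent variance. Then the variance of $L_R+R^{-d/2}S_{\Lambda_R}[P]$ has a finite limit $s^2$, and this variable converges in law to $sZ$.
\item If $m(d-2)=d$, then $W_{m,R}/\|W_{m,R}\|\Rightarrow Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a monomial $g_\bu$ of degree $m\ge2$, and let $h_R$ be the kernel of $S_{\Lambda_R}[g_\bu]$. Allowing implicit constants to depend on $\bu$, we claim that for $1\le p<m$
\begin{equation}\label{e:op}
\|h_R\|_{(p)}^2=O\big(R^{2d-w(\bu)}+R^2\log R\big).
\end{equation}
The kernel is the average, over reorderings of $\bu$, of the tensors $\sum_{x\in\Lambda_R}\phi_x\otimes\psi_x$, where $\phi_x=\bigotimes_{i\le p}\tau_xg_{u_i}$ and $\psi_x=\bigotimes_{i>p}\tau_xg_{u_i}$. It suffices to bound one such tensor. For unit vectors $\phi$ and $\psi$,
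\[
\Big\langle\sum_x\phi_x\otimes\psi_x,\ \phi\otimes\psi\Big\rangle^2\le\sum_x\langle\phi_x,\phi\rangle^2\ \sum_x\langle\psi_x,\psi\rangle^2 .
\]
The first factor is at most the top eigenvalue of the Gram matrix $(\langle\phi_x,\phi_y\rangle)_{x,y\in\Lambda_R}$, and hence at most its largest absolute row sum. By the case $m=1$ of Lemma \ref{l:mono}, this is $O(\sum_{z\in\Lambda_{2R}}K_{w_1}(z))$, where $w_1=\sum_{i\le p}w(u_i)$. So the first factor is $O(R^{d-w_1})$ if $w_1<d$, and $O(\log R)$ otherwise. The same holds for the second factor with $w_2=w(\bu)-w_1$. If $w_1,w_2<d$, the product is $O(R^{2d-w(\bu)})$. Otherwise it is $O(R^2\log R)$, because $w_1,w_2\ge d-2$. This proves \eqref{e:op}.

\textbf{(1).} Every monomial in $P$ has degree at least $2$, so the first chaos component is $L_R$. For any two monomials in $P$, the function $x\mapsto\E[g_\bu\tau_xg_\bv]$ is summable by Lemma \ref{l:mono} (it vanishes if the degrees differ). By dominated convergence,
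\[
R^{-d}\,\E\big[S_{\Lambda_R}[g_\bu]\,S_{\Lambda_R}[g_\bv]\big]\to2^d\sum_{x\in\Z^d}\E[g_\bu\tau_xg_\bv].
\]
Thus the variance of each chaos component converges. The right-hand side of \eqref{e:op} is $o(R^d)$ when $w(\bu)>d$. By the triangle inequality, the kernels of $R^{-d/2}S_{\Lambda_R}[P]$ tend to zero in every norm $\|\cdot\|_{(p)}$. Now apply \eqref{e:contr} and Theorem \ref{t:fmt}.

\textbf{(2).} Here $\bu=(0,\dots,0)$ has weight $d$, so the right-hand side of \eqref{e:op} is $O(R^d)$. This is $o(\|W_{m,R}\|^2)$ by Lemma \ref{l:beta}, and we conclude in the same way.
\end{proof}

\subsection{Non-central limit}
Let $\mathcal W$ be a complex Hermitian white noise on $\R^3$. The \emph{order-$2$ Hermite distribution} associated with the density $|\lambda|^{-2}$ is the law of the double Wiener--It\^o integral
\begin{equation}\label{e:hermite}
Z'=c\int_{\R^3\times\R^3}\Big(\int_{[-1,1]^3}e^{ix\cdot(\lambda_1+\lambda_2)}\,dx\Big)\frac{\mathcal W(d\lambda_1)\,\mathcal W(d\lambda_2)}{|\lambda_1|\,|\lambda_2|},
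\end{equation}
where $c>0$ makes the variance equal to $1$.

\begin{theorem}[{\cite[Theorems 1 and 1$'$]{DM79}}]\label{t:dm}
Let $f$ be a centred stationary Gaussian field on $\Z^3$ whose covariance is asymptotic to a positive multiple of $|x|^{-1}$. Then $W_{2,R}/\|W_{2,R}\|\Rightarrow Z'$.
\end{theorem}

The normalisation in \cite{DM79} is by a multiple of $R^2$. The form above is equivalent, by Lemma \ref{l:beta} and because, by hypercontractivity, convergence in law within a fixed chaos entails convergence of all moments.

\begin{remark}\label{r:skew}
For the GFF on $\Z^3$ we have $G\ge1/(CR)$ on $\Lambda_{2R}$. Hence
\[
\E[W_{2,R}^3]=8\sum_{x,y,z\in\Lambda_R}G(x-y)G(y-z)G(z-x)\ge R^6/C,
\]
while $\|W_{2,R}\|^3\le CR^6$. So $\E[(Z')^3]>0$, and $Z'$ is neither Gaussian nor symmetric.
\end{remark}

\end{document}
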